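\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\uX}{\underline{X}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title[Ergodicity and uniform propagation of chaos for Volterra equations]{Ergodicity and uniform-in-time propagation of chaos for stochastic Volterra equations with power-law memory}
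\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Ergodicity is proved for multi-dimensional stochastic Volterra equations with the fractional kernel $t^{H-1/2}$, for every $H\in(0,1/2)$. The coefficients are Lipschitz continuous with arbitrary constants, the noise is bounded and elliptic, and the drift contracts only at large distances. The law of the solution converges at the rate $t^{-H-1/2}$ in Wasserstein distance and in total variation, and the leading term is identified. Although this rate is not integrable, weakly interacting Volterra particle systems are shown to propagate chaos uniformly in time, at the optimal rate $N^{-1/2}$ for pairwise interactions in the drift and in the diffusion coefficient.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field equations are often used to predict the state into which a large particle system settles. The classical estimates on propagation of chaos \cite{Sznitman1991} do not justify this use, because their constants grow exponentially with the time horizon. For Markovian particles this gap has been closed in many situations. Bounds that are uniform in time were obtained for convex potentials by Malrieu~\cite{Malrieu2001}. Weak interactions with drifts that contract only at large distances were treated by Durmus, Eberle, Guillin and Zimmer~\cite{DEGZ2020}, building on \cite{Eberle2016}; see also \cite{LackerLeFlem2023,Huang2024,ArneseLacker2026}. These results rest on the fact that a single particle forgets its past exponentially fast.

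Pr{\"o}mel and Scheffels~\cite{PS2023} introduced a mean-field theory for particles with memory. They proved well-posedness and quantitative propagation of chaos for a class of mean-field stochastic Volterra equations (SVEs) containing
\begin{equation}\label{eq:intro}
  X_t=X_0+\int_0^tK(t-s)\mu(X_s,\cL(X_s))\dd s+\int_0^tK(t-s)\sigma(X_s,\cL(X_s))\dd B_s.
\end{equation}
The basic singular example is the fractional kernel
\begin{equation}\label{eq:fractional}
  K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \alpha=H+\tfrac12,\quad H\in(0,\tfrac12).
\end{equation}
Their results, and the subsequent ones in \cite{LiuGao2023,BP2026a,BP2026b}, concern a bounded time interval. They leave open whether \eqref{eq:intro} has an equilibrium, and whether it still describes the particle system at large times, when the memory matters most.

The difficulty is already present for a single particle without interaction. Limit distributions of SVEs are known for affine coefficients \cite{FriesenJin2024,JPS2022}, and under conditions that make the equation a contraction, such as small Lipschitz constants \cite{BDK2022,BBCF2025}. Invariant measures of Markovian lifts are studied in \cite{Huber2024}. For elliptic noise, Hamaguchi~\cite{Hamaguchi2024,Hamaguchi2026} obtained an asymptotic log-Harnack inequality and exponential ergodicity of the lift, for kernels that decay exponentially. To our knowledge, for the kernel~\eqref{eq:fractional} and a general drift with several wells, not even convergence in law has been established. In the related setting of differential equations driven by fractional Brownian motion, Hairer~\cite{Hairer2005} treated such drifts and obtained polynomial upper bounds with exponents up to~$1/8$.

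The first contribution of this paper is an ergodic theorem with exact rates for ordinary SVEs, for all $H\in(0,1/2)$, in every dimension and with multiplicative elliptic noise. The drift has to contract only at large distances, and the nonlinearity need not be small. We show that there is a unique stationary solution. Its marginal $\pi$ attracts $\cL(X_t)$ at the rate $t^{-H-1/2}$, while the law of the entire future $(X_s)_{s\geq t}$ converges in total variation at the rate $t^{-H}$. We also compute the limit of $t^{H+1/2}(\E[\varphi(X_t)]-\pi(\varphi))$. It shows that the rate $t^{-H-1/2}$ is attained by every equation in the class, whenever the mean of $X_0$ differs from that of~$\pi$. Stationary correlations are of the smaller order $t^{-H-3/2}$, and time averages satisfy the usual central limit theorem.

The second contribution concerns the mean-field SVE~\eqref{eq:intro}. If the interaction is weak enough, the equation has a unique equilibrium, which it approaches at the rate $t^{-H-1/2}$, and propagation of chaos holds on the whole half-line $[0,\infty)$. The interaction may enter the diffusion coefficient, and the error is measured in the supremum norm over any time window of unit length. An example shows that a restriction on the strength of the interaction is necessary. The degenerate H{\"o}lder continuous diffusion coefficients also considered in \cite{PS2023} are not covered.

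Both contributions follow from one estimate, Proposition~\ref{prop:core}: changing the path on a single unit interval affects the law of the solution $t$ units later by $O(t^{-H-3/2})$. To prove it, we view the past as an additional drift of size $t^{-\alpha}$. This drift is not integrable at infinity, but it is square integrable since $H>0$. A Leibniz rule for the fractional derivative lets us steer one solution exactly onto another and keep it there forever, at finite entropy cost. A martingale argument then gives loss of memory without a rate, and an iteration over long blocks turns this into the sharp rate.

Several of these ideas have precedents. Coupling by a change of drift is used in \cite{Wang2011,HMS2011} and, for SVEs, in \cite{Hamaguchi2024}. Square summability of the memory is the uniqueness criterion of Johansson and {\"O}berg~\cite{JO2003} for $g$-measures. It is combined with block couplings in \cite{GT2022}, and it appears for the generalized Langevin equation in \cite{HMN2023}. The passage from one large block to all times is in the spirit of Dobrushin and Shlosman~\cite{DS1985}.

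\medskip

\noindent\textbf{Organization of the paper:} The results are stated in Section~\ref{sec:main}. Section~\ref{sec:past} sets up SVEs with a prescribed past, and Section~\ref{sec:influence} contains the estimate on the influence of the past. The main results are deduced from it in Sections~\ref{sec:ergodicity}, \ref{sec:chaos} and~\ref{sec:rates}.

\section{Main results: ergodicity and uniform propagation of chaos}\label{sec:main}

We work on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\geq0},\PP)$ with the usual conditions, carrying an $m$-dimensional Brownian motion $B$. Initial conditions are $\R^d$-valued and $\cF_0$-measurable. Euclidean and Frobenius norms are written $|\cdot|$. The space $\mathcal P_1(\R^d)$ of probability measures with finite mean carries the Wasserstein distance $W_1$. We write $\pi(\varphi)=\int\varphi\dd\pi$ and $(u*v)(t)=\int_0^tu(t-s)v(s)\dd s$. A \emph{coupling} of two processes is any joint realization with the given marginal laws. It need not respect a filtration.

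\begin{assumption}\label{ass:kernel}
  The kernel $K\colon(0,\infty)\to(0,\infty)$ is completely monotone and unbounded. There are $\gamma\in(0,\frac12)$, $\alpha\in(\frac12,1)$ and $C_K>0$ such that
  \begin{equation*}
    K(t)\leq C_Kt^{\gamma-1/2}\quad\text{for }t\leq1,\qquad K(t)\geq C_K^{-1}t^{\alpha-1}\quad\text{for }t\geq1.
  \end{equation*}
\end{assumption}

Throughout, we set $H:=\alpha-\frac12$ and fix a number $p>2/\gamma$, so that $p>4$. By \cite[Theorem~5.5.4]{GLS1990}, there is a locally integrable, completely monotone function $\bar\nu$ with $K*\bar\nu\equiv1$. Let $\nu:=-\bar\nu'$. By monotonicity, $\bar\nu(t)\,tK(t)\leq1$ and $t\nu(t)\leq2\bar\nu(t/2)$. Hence
\begin{equation}\label{eq:nu}
  \bar\nu(t)=\int_t^\infty\nu(r)\dd r,\qquad \int_0^\infty(1\wedge r)\nu(r)\dd r<\infty,\qquad \nu(r)\leq Cr^{-1-\alpha}\quad\text{for }r\geq1.
\end{equation}
The fractional kernel~\eqref{eq:fractional} satisfies Assumption~\ref{ass:kernel} with $\gamma=H$, and then $\bar\nu(t)=t^{-\alpha}/\Gamma(1-\alpha)$. Sums of fractional kernels are examples with different exponents at zero and at infinity.

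\subsection{Ordinary SVEs}

We first consider
\begin{equation}\label{eq:SVE}
  X_t=X_0+\int_0^tK(t-s)\mu(X_s)\dd s+\int_0^tK(t-s)\sigma(X_s)\dd B_s,\quad t\geq0.
\end{equation}

\begin{assumption}\label{ass:coeff}
  There are $\lambda,\Lambda>0$ such that $\mu\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ satisfy, for all $x,y\in\R^d$:
  \begin{enumerate}
    \item[(i)] $|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|\leq\Lambda|x-y|$;
    \item[(ii)] $\langle\mu(x)-\mu(y),x-y\rangle\leq\Lambda|x-y|-\lambda|x-y|^2$;
    \item[(iii)] $|\sigma(x)|\leq\Lambda$ and $\sigma(x)\sigma(x)^\top\geq\Lambda^{-2}\,\mathrm{Id}$.
  \end{enumerate}
\end{assumption}

No relation between $\lambda$ and $\Lambda$ is required. For instance, $\mu(x)+x$ may be any bounded Lipschitz vector field. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $K,\gamma,\alpha,p,\lambda,\Lambda,d,m$.

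A stationary solution has to be equipped with a past. For $x\colon(-\infty,0]\to\R^d$ let
\begin{equation}\label{eq:fg}
  f^x(t):=\int_0^\infty\nu(t+r)x(-r)\dd r,\qquad g^x(t):=(K*f^x)(t),\quad t>0,
\end{equation}
and $g^x(0):=x(0)$. Since $K*\bar\nu\equiv1$, the vector $g^x(t)$ is an average of the values of $x$ with respect to a probability measure. In particular, $g^x\equiv X_0$ for the constant past $x\equiv X_0$.

A \emph{stationary solution} of \eqref{eq:SVE} is a continuous, strictly stationary process $(X^*_t)_{t\in\R}$, on some stochastic basis, with the following properties: $\E[\sup_{t\in[0,1]}|X^*_t|]<\infty$, the past $\xi:=X^*|_{(-\infty,0]}$ is $\cF_0$-measurable, and $X^*$ is an adapted solution of
\begin{equation}\label{eq:stationary}
  X^*_t=g^\xi(t)+\int_0^tK(t-s)\mu(X^*_s)\dd s+\int_0^tK(t-s)\sigma(X^*_s)\dd B_s,\quad t\geq0.
\end{equation}
This is the natural notion, because every time shift of a solution of \eqref{eq:SVE} solves \eqref{eq:stationary} with its own past, see Lemma~\ref{lem:restart}.

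\begin{theorem}[Ergodicity]\label{thm:ergodic}
  Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:coeff}. Then \eqref{eq:SVE} has a stationary solution $X^*$, which is unique in law. There is a constant $C$, depending only on $K,\alpha,\mu,\sigma$, such that the following holds for the solution $X$ of \eqref{eq:SVE} with any $X_0\in L^1$.
  \begin{enumerate}
    \item[(i)] There is a coupling of $X$ and $X^*$ with
    \begin{equation*}
      \E\Big[\sup_{s\in[t,t+1]}|X_s-X^*_s|\Big]\leq C(1+\E[|X_0|])(1+t)^{-H-1/2}\quad\text{for all }t\geq0.
    \end{equation*}
    \item[(ii)] For all $t\geq1$ and $\ell\in[1,\infty]$,
    \begin{equation*}
      \big\|\cL(X|_{[t,t+\ell)})-\cL(X^*|_{[t,t+\ell)})\big\|_{\mathrm{TV}}\leq C(1+\E[|X_0|])\,(\ell\wedge t)^{1/2}\,t^{-H-1/2}.
    \end{equation*}
  \end{enumerate}
\end{theorem}

We write $\pi:=\cL(X^*_0)$ and $\bar x:=\E[X^*_0]$. Despite the slow relaxation, the stationary solution has integrable correlations.

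\begin{theorem}\label{thm:clt}
  In the setting of Theorem~\ref{thm:ergodic}, let $\varphi,\psi\colon\R^d\to\R$ be $1$-Lipschitz. Then
  \begin{equation*}
    |\Cov(\varphi(X^*_0),\psi(X^*_t))|\lesssim(1+t)^{-H-3/2},\quad t\geq0.
  \end{equation*}
  Moreover, as $T\to\infty$, the random variable $T^{-1/2}\int_0^T(\varphi(X_t)-\pi(\varphi))\dd t$ converges in law to a centered Gaussian with variance $2\int_0^\infty\Cov(\varphi(X^*_0),\varphi(X^*_t))\dd t$.
\end{theorem}

The next result identifies the leading term in Theorem~\ref{thm:ergodic}. At time $t$, the initial condition acts like the constant force $\bar\nu(t)(X_0-\bar x)$, and the equilibrium responds linearly to it.

\begin{theorem}[Exact rate]\label{thm:exact}
  In the setting of Theorem~\ref{thm:ergodic}, let $K$ be the fractional kernel~\eqref{eq:fractional} and let $\varphi\colon\R^d\to\R$ be Lipschitz continuous. Then the limit
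  \begin{equation*}
    \mathsf r(\varphi):=\lim_{\N\ni T\to\infty}\E\Big[\varphi(X^*_T)\int_0^T\big((\sigma\sigma^\top)^{-1}\sigma\big)(X^*_s)\dd B_s\Big]\in\R^d
  \end{equation*}
  exists, and
  \begin{equation}\label{eq:exact}
    \lim_{t\to\infty}t^{H+1/2}\big(\E[\varphi(X_t)]-\pi(\varphi)\big)=\frac{\langle\mathsf r(\varphi),\E[X_0]-\bar x\rangle}{\Gamma(\frac12-H)}.
  \end{equation}
  Furthermore, $\mathsf r(\langle v,\mu\rangle)=-v$ for every $v\in\R^d$, and consequently
  \begin{equation}\label{eq:lower}
    \liminf_{t\to\infty}t^{H+1/2}\,W_1(\cL(X_t),\pi)\geq\frac{|\E[X_0]-\bar x|}{\Lambda\,\Gamma(\frac12-H)}.
  \end{equation}
\end{theorem}

\begin{remark}
  The bound in Theorem~\ref{thm:ergodic}~(ii) is sharp as well. Take the fractional kernel, $d=m=1$, $\mu(x)=-x$, $\sigma=1$ and $X_0=1$. For $1\leq\ell\leq t$, the averages of $X$ and $X^*$ over $[t,t+\ell)$ are Gaussian with variances $O(1/\ell)$. By \eqref{eq:exact}, their means differ by at least $ct^{-\alpha}$ for large $t$. Hence the total variation distance is at least $c'\ell^{1/2}t^{-\alpha}$.
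\end{remark}

\subsection{Mean-field SVEs}

We now consider the mean-field SVE~\eqref{eq:intro} on $[0,\infty)$. For the pair $c=(\mu,\sigma)$ we use the norm $|c|=|\mu|+|\sigma|$.

\begin{assumption}\label{ass:mf}
  For every $\rho\in\mathcal P_1(\R^d)$, the functions $\mu(\cdot,\rho)$ and $\sigma(\cdot,\rho)$ satisfy Assumption~\ref{ass:coeff}, with $\lambda,\Lambda$ independent of $\rho$. Moreover, $(\mu,\sigma)(x,\rho)=c_0(x)+c_1(x,\rho)$, where, for some $\kappa\geq0$,
  \begin{equation*}
    |c_1(x,\rho)-c_1(y,\tilde\rho)|\leq\kappa\big(|x-y|+W_1(\rho,\tilde\rho)\big),\qquad x,y\in\R^d,\quad\rho,\tilde\rho\in\mathcal P_1(\R^d).
  \end{equation*}
\end{assumption}

Let $X_0\in L^p$, let $(X^i_0)_{i\in\N}$ be independent copies of $X_0$, and let $(B^i)_{i\in\N}$ be independent Brownian motions. The particle system is
\begin{equation}\label{eq:particles}
  X^{N,i}_t=X^i_0+\int_0^tK(t-s)\mu(X^{N,i}_s,\bar\rho^N_s)\dd s+\int_0^tK(t-s)\sigma(X^{N,i}_s,\bar\rho^N_s)\dd B^i_s,
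\end{equation}
for $1\leq i\leq N$, where $\bar\rho^N_s:=\frac1N\sum_{j=1}^N\delta_{X^{N,j}_s}$. Equations \eqref{eq:intro} and \eqref{eq:particles} have unique continuous solutions with locally bounded $p$-th moments. This follows by Picard iteration from \eqref{eq:maximal} below, cf.~\cite{PS2023}. Let $\uX^i$ solve \eqref{eq:intro} with data $(X^i_0,B^i)$, and set $\rho_t:=\cL(\uX^i_t)$.

A stationary solution of \eqref{eq:intro} is a stationary solution $X^*$ of the ordinary SVE with coefficients $\mu(\cdot,\pi),\sigma(\cdot,\pi)$ such that $\cL(X^*_0)=\pi$.

\begin{theorem}\label{thm:mf}
  There is $\kappa_0\in(0,\lambda)$, depending only on $K,\gamma,\alpha,p,\lambda,\Lambda,d,m$, with the following property. Suppose Assumptions~\ref{ass:kernel} and~\ref{ass:mf} with $\kappa\leq\kappa_0$. Then \eqref{eq:intro} has a stationary solution $X^*$, which is unique in law. The solution $X$ with initial condition $X_0\in L^p$ can be coupled with $X^*$ such that
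  \begin{equation*}
    \E\Big[\sup_{s\in[t,t+1]}|X_s-X^*_s|\Big]\leq C(1+\E[|X_0|])(1+t)^{-H-1/2},\quad t\geq0,
  \end{equation*}
  with $C$ independent of $t$ and $X_0$.
\end{theorem}

The rate of propagation of chaos is the sampling error of independent particles,
\begin{equation*}
  \varepsilon_N:=\sup_{t\geq0}\E\Big[\Big|c_1\Big(\uX^1_t,\frac1N\sum_{j=1}^N\delta_{\uX^j_t}\Big)-c_1(\uX^1_t,\rho_t)\Big|^p\Big]^{1/p}.
\end{equation*}

\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm:chaos}
  The constant $\kappa_0$ can be chosen such that, under the assumptions of Theorem~\ref{thm:mf}, for every $N\in\N$ there is a coupling of $(X^{N,i})_{i\leq N}$ and $(\uX^i)_{i\leq N}$ with
  \begin{equation}\label{eq:chaos}
    \max_{1\leq i\leq N}\ \sup_{t\geq0}\ \E\Big[\sup_{s\in[t,t+1]}|X^{N,i}_s-\uX^i_s|\Big]\lesssim\varepsilon_N.
  \end{equation}
\end{theorem}

\begin{lemma}\label{lem:rates}
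  Under the assumptions of Theorem~\ref{thm:mf}, there is a constant $C$, independent of $N$, such that
  \begin{equation*}
    \varepsilon_N\leq C\begin{cases}N^{-1/2},&d=1,\\ N^{-1/2}\log(1+N),&d=2,\\ N^{-1/d},&d\geq3.\end{cases}
  \end{equation*}
  If $c_1(x,\rho)=\Psi\big(x,\int\psi(x,y)\rho(\mathrm dy)\big)$ for Lipschitz maps $\Psi,\psi$ between Euclidean spaces, then $\varepsilon_N\leq CN^{-1/2}$ in every dimension.
\end{lemma}

\begin{remark}
  Since $\kappa<\lambda$, the system \eqref{eq:particles} satisfies Assumption~\ref{ass:coeff} in $\R^{Nd}$, with constants depending on $N$. So it has a limit law $\pi^N$ by Theorem~\ref{thm:ergodic}. Letting $t\to\infty$ in \eqref{eq:chaos} shows that $\pi^N$ and $\pi^{\otimes N}$ have Wasserstein distance $O(\varepsilon_N)$ for the metric $\frac1N\sum_i|x^i-y^i|$. Thus the limits $t\to\infty$ and $N\to\infty$ commute.
\end{remark}

\begin{remark}
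  In the following two examples, $d=m=1$ and $\sigma=1$.

  (i) The rate $N^{-1/2}$ in \eqref{eq:chaos} cannot be improved by any coupling of the $N$ particles. Let $X_0=0$ and $\mu(x,\rho)=-x+\kappa\int y\,\rho(\mathrm dy)$ with $\kappa\in(0,1)$, and let $R_b$ solve $R_b+bK*R_b=K$. At time~$1$, the averages of the two systems are centered Gaussian with variances $\frac1N\int_0^1R_{1-\kappa}^2$ and $\frac1N\int_0^1R_1^2$. As $R_{1-\kappa}=R_1+\kappa R_1*R_{1-\kappa}>R_1$, their $W_1$-distance equals $cN^{-1/2}$ with $c>0$.

  (ii) Theorem~\ref{thm:chaos} fails for large $\kappa$. Let $\mu(x,\rho)=-x+2\tanh(\int y\,\rho(\mathrm dy))$ and let $X_0=x_+$ be the positive root of $x=2\tanh x$. Then $\E[\uX^1_t]=x_+$ for all $t$. The average of the $N$ particles solves \eqref{eq:SVE} with drift $-x+2\tanh x$ and diffusion coefficient $N^{-1/2}$. The stationary solution of this equation is unique, hence symmetric. Therefore $\E[X^{N,1}_t]\to0$ as $t\to\infty$, for every~$N$.
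\end{remark}

\section{On stochastic Volterra equations with a prescribed past}\label{sec:past}

In this section and the next, Assumption~\ref{ass:kernel} holds, and $\mu,\sigma$ are continuous functions of $(t,x)\in[0,\infty)\times\R^d$ that satisfy Assumption~\ref{ass:coeff} for each $t$, with the same $\lambda,\Lambda$. This class of coefficients is invariant under time shifts. Hence an estimate stated for the starting time $0$ holds, with the same constants, for every starting time.

Let $I_k:=(k-1,k]$ for $k\in\Z$. A \emph{path} is an $\R^d$-valued function on $\R$, or on $(-\infty,j]$ with $j\in\Z$, that is uniformly continuous on each $I_k$. Its restriction to $I_k$ is its $k$-th \emph{piece}, and $\|x\|_k:=\sup_{I_k}|x|$. Jumps at the integers are allowed so that pieces can be changed one at a time. The weights
\begin{equation*}
  a_r:=(1+r)^{-1-\alpha},\quad r\geq0,
\end{equation*}
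satisfy the elementary bounds
\begin{equation}\label{eq:sums}
  \sum_{i=0}^ka_ia_{k-i}\lesssim a_{k+1},\qquad\sum_{i\geq k}a_i\lesssim(1+k)^{-\alpha},\qquad\sum_{i=1}^ka_{k-i}\,i^{-\alpha}\lesssim(1+k)^{-\alpha},\qquad k\geq0.
\end{equation}
Let $\cX_j$ be the separable Banach space of paths on $(-\infty,j]$ with norm $\sum_{r\geq0}a_r\|x\|_{j-r}<\infty$.

For $x\in\cX_0$, \eqref{eq:nu} gives $|f^x(t)|\leq\bar\nu(t)\|x\|_0+C\|x\|_{\cX_0}$. Hence $g^x$ is continuous on $(0,\infty)$ and
\begin{equation}\label{eq:gbound}
  \sup_{t\leq T}|g^x(t)|\leq C_T\|x\|_{\cX_0}.
\end{equation}
It is also continuous at $0$, because $|f^x(t)-\bar\nu(t)x(0)|\leq\bar\nu(t)\sup_{r\leq\epsilon}|x(-r)-x(0)|+C_{\epsilon,x}$ for every $\epsilon>0$.

By an \emph{It{\^o} process} we mean $M_t=\int_0^tA_s\dd s+\int_0^tS_s\dd B_s$, where $A,S$ are progressively measurable with locally $p$-integrable paths. Here the Brownian motion may also have dimension $2m$. We write $(K*\mathrm dM)_t:=\int_0^tK(t-s)\dd M_s$.

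\begin{lemma}\label{lem:local}
  For every It{\^o} process $M$, the process $K*\mathrm dM$ has a continuous version. Let $g$ be a continuous function and $Z=g+K*\mathrm dM$. Suppose that $|A|+|S|\leq\Lambda|Z|+\beta$ for a progressively measurable $\beta\geq0$ with locally $p$-integrable paths. Then
  \begin{equation*}
    \E\Big[\sup_{t\leq T}|Z_t|^p\Big]\leq C_T\Big(\sup_{t\leq T}|g(t)|^p+\E\Big[\int_0^T\beta_s^p\dd s\Big]\Big).
  \end{equation*}
  If $g=0$, then also $\E[\sup_{t\leq T}|Z_t|]\leq C_T\E[(\int_0^T\beta_s^p\dd s)^{1/p}]$.
\end{lemma}

\begin{proof}
  Let $\frac1q=\frac12-\frac1p$. As $K$ is nonincreasing, $|K(s)-K(s+h)|^q\leq K(s)^q-K(s+h)^q$. So, for $h\leq1$,
  \begin{equation*}
    \int_0^T|K(s)-K(s+h)|^q\dd s\leq\int_0^hK(s)^q\dd s\lesssim h^{q(\gamma-1/p)}.
  \end{equation*}
  By the Burkholder--Davis--Gundy and H{\"o}lder inequalities, an increment of $K*\mathrm dM$ over a step $h$ has $p$-th moment at most $C_Th^{p\gamma-1}\E[\int_0^T(|A_s|+|S_s|)^p\dd s]$. Since $p\gamma>2$, Kolmogorov's criterion and localization give a continuous version with
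  \begin{equation}\label{eq:maximal}
    \E\Big[\sup_{t\leq T}|(K*\mathrm dM)_t|^p\Big]\leq C_T\,\E\Big[\int_0^T(|A_s|+|S_s|)^p\dd s\Big].
  \end{equation}
  Stopping $M$ at a stopping time $\tau\leq T$ does not change $Z$ on $[0,\tau]$. Thus \eqref{eq:maximal}, localization and Gr{\"o}nwall's lemma yield
  \begin{equation*}
    \E\Big[\sup_{t\leq\tau}|Z_t|^p\Big]\leq C_T\Big(\sup_{t\leq T}|g(t)|^p+\E\Big[\int_0^\tau\beta_s^p\dd s\Big]\Big).
  \end{equation*}
  The first claim is the case $\tau=T$. The second follows from Lenglart's domination inequality \cite[Chapter~IV, Proposition~4.7]{RY1999} with exponent $1/p$.
\end{proof}

Set $\bar\nu:=0$ on $(-\infty,0]$. For a path $v$ with past in $\cX_0$ and $0\leq s\leq t$, define
\begin{equation*}
  \cD_{s,t}(v):=\int_{-\infty}^t\big(\bar\nu(t-q)-\bar\nu(s-q)\big)v(q)\dd q.
\end{equation*}
The integral converges absolutely by \eqref{eq:nu}. For the fractional kernel, $\cD_{s,t}(v)$ is the integral over $[s,t]$ of the Marchaud derivative of $v$ of order $\alpha$. Let $\theta_sv:=v(s+\cdot)|_{(-\infty,0]}$ be the past of $v$ at time~$s$. The definition \eqref{eq:fg} applies to $\theta_sv$ also for non-integer~$s$.

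\begin{lemma}\label{lem:restart}
  Let $V$ be a process that is continuous on $[0,\infty)$, with past $\xi\in\cX_0$, and let $M$ be an It{\^o} process. Then $V=g^\xi+K*\mathrm dM$ on $[0,\infty)$ if and only if $\cD_{0,t}(V)=M_t$ for all $t\geq0$. In this case, for every $s\geq0$,
  \begin{equation}\label{eq:restart}
    V_t=g^{\theta_sV}(t-s)+\int_s^tK(t-q)\dd M_q,\quad t\geq s.
  \end{equation}
\end{lemma}

\begin{proof}
  We have $\cD_{0,t}(V)=(\bar\nu*V)(t)-\int_0^tf^\xi(s)\dd s$. By the stochastic Fubini theorem and $\bar\nu*K\equiv1$,
  \begin{equation*}
    \big(\bar\nu*(g^\xi+K*\mathrm dM)\big)(t)=\int_0^tf^\xi(s)\dd s+M_t.
  \end{equation*}
  Convolution with $\bar\nu$ is injective on continuous functions, since $K*\bar\nu*w=\int_0^\cdot w$. This proves the equivalence. As $\cD_{s,t}=\cD_{0,t}-\cD_{0,s}$ and $\cD$ commutes with time shifts, \eqref{eq:restart} follows by applying the equivalence to $V_{s+\cdot}$.
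\end{proof}

By \eqref{eq:maximal}, Picard iteration gives a unique continuous solution to every SVE with a continuous free term and Lipschitz coefficients, which may be random and adapted, cf.~\cite{Wang2008}. For an integer $j\geq0$ and $x\in\cX_j$, let $X^{j,x}$ be the process that equals $x$ on $(-\infty,j]$ and solves
\begin{equation}\label{eq:pastSVE}
  X_t=g^{\theta_jx}(t-j)+\int_j^tK(t-s)\big(\mu(s,X_s)\dd s+\sigma(s,X_s)\dd B_s\big),\quad t\geq j.
\end{equation}
Its law, including the past, is denoted by $\PP^{j,x}$, with expectation $\E^{j,x}$ and variance $\Var^{j,x}$. By Lemma~\ref{lem:local} and \eqref{eq:gbound},
\begin{equation}\label{eq:feller}
  \E\Big[\sup_{0\leq t\leq T}|X^{0,x}_t-X^{0,y}_t|^p\Big]^{1/p}\leq C_T\|x-y\|_{\cX_0}.
\end{equation}
In particular, $x\mapsto\PP^{j,x}$ is weakly continuous. Formula \eqref{eq:restart} and pathwise uniqueness give the \emph{Markov property}: given $\cF_j$, a solution $X$ started at or before time $j$ has the law $\PP^{j,x}$ with $x=X|_{(-\infty,j]}$.

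The next lemma is the only place where Assumption~\ref{ass:coeff}~(ii) is used. A maximum principle takes the place of It{\^o}'s formula.

\begin{lemma}\label{lem:moments}
  Let $Z=K*\mathrm dM$ with $|S|\leq2\Lambda$ and $A_s=\mu(s,Y_s+Z_s)-\mu(s,Y_s)+h_s$. Here $Y,h$ are continuous processes, and $|h|\leq\zeta$ for a random variable $\zeta$. Then $\sup_{k\geq1}\E[\|Z\|_k^p]\lesssim1+\E[\zeta^p]$.
\end{lemma}

\begin{proof}
  Let $R$ solve $R+\lambda K*R=K$. By \cite[Theorem~5.3.1]{GLS1990}, $R$ is completely monotone and $\lambda\int_0^\infty R\leq1$. Thus $0\leq R\leq K$ and $R\in L^2(0,\infty)$. Put $U_t:=\int_0^tR(t-s)S_s\dd B_s$. As in the proof of Lemma~\ref{lem:local}, we have $\E[|U_t|^p]\lesssim1$ and $\E[|U_{t+\epsilon}-U_t|^p]\lesssim(\int_0^\epsilon R^2)^{p/2}\lesssim\epsilon^{p\gamma}$ for $\epsilon\leq1$. Hence $\sup_k\E[\|U\|_k^p]\lesssim1$.

  By the stochastic Fubini theorem, $V:=Z-U$ satisfies $V=K*(A+\lambda U)$. Whenever $V_t\neq0$, Assumption~\ref{ass:coeff} gives
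  \begin{equation}\label{eq:dissip}
    \Big\langle\frac{V_t}{|V_t|},A_t+\lambda U_t\Big\rangle\leq\beta_t-\lambda|V_t|,\qquad\beta_t:=\Lambda+\zeta+(\Lambda+\lambda)|U_t|.
  \end{equation}
  Let $v:=R*\beta\geq0$, so that $v=K*(\beta-\lambda v)$. We claim that $|V|\leq v$.

  Otherwise, on some interval $[0,T]$, the function $|V|-v$ has a positive maximum at a point $t>0$. Let $e:=V_t/|V_t|$ and $w:=\langle e,V\rangle-v$, extended by zero to negative times. Then $w\leq w_t$ on $(-\infty,t]$. Moreover, $w=K*u$ for the continuous function $u:=\langle e,A+\lambda U\rangle-\beta+\lambda v$, and $u_t\leq-\lambda w_t<0$ by \eqref{eq:dissip}. We apply \eqref{eq:restart} to this fixed path. Since $g^x$ is an average of the values of $x$, for small $\epsilon>0$ we get
  \begin{equation*}
    w_t=g^{\theta_{t-\epsilon}w}(\epsilon)+\int_{t-\epsilon}^tK(t-s)u_s\dd s<w_t,
  \end{equation*}
  which is a contradiction.

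  Therefore $|Z|\leq|U|+R*\beta$. The lemma follows from Minkowski's inequality, since $R$ is integrable.
\end{proof}

We use Lemma~\ref{lem:moments} in two ways. First, if $X,X'$ are independent with law $\PP^{j,x}$, it applies to $Z=X-X'$ with $h=0$. Thus
\begin{equation}\label{eq:copies}
  \sup_{k\in\Z}\E\big[\|X-X'\|_k^p\big]\lesssim1,\quad\text{uniformly in $j$ and $x\in\cX_j$.}
\end{equation}
Second, if $X$ has the constant past $X_0$, it applies to $Z=X-X_0$ with $h_s=\mu(s,X_0)$. Thus
\begin{equation}\label{eq:moments}
  \sup_{k\in\Z}\E\big[\|X\|_k^p\big]\lesssim1+\E[|X_0|^p]+\sup_{t\geq0}|\mu(t,0)|^p.
\end{equation}

\section{On the influence of the past}\label{sec:influence}

For a function $F$ of the path, let
\begin{equation*}
  F_j(x):=\E^{j,x}[F],\quad x\in\cX_j.
\end{equation*}
We write $F_j(X)$ for $F_j(X|_{(-\infty,j]})$. If $F$ is Lipschitz continuous on $\cX_n$, let $\delta_k(F)$ be its Lipschitz constant with respect to the $k$-th piece, all other pieces being fixed. Changing one piece at a time and using continuity, we see that
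\begin{equation*}
  |F(x)-F(y)|\leq\sum_{k\leq n}\delta_k(F)\|x-y\|_k.
\end{equation*}
By \eqref{eq:feller}, $F_j$ is Lipschitz continuous on $\cX_j$ for $j\leq n$. The central estimate of the paper is the following.

\begin{proposition}\label{prop:core}
  Let $0\leq j\leq n$ and let $F$ be Lipschitz continuous on $\cX_n$. Then
  \begin{equation*}
    \delta_i(F_j)\lesssim\sum_{k=i}^na_{k-i}\,\delta_k(F)\quad\text{for all }i\leq j.
  \end{equation*}
\end{proposition}

Its proof takes three lemmas. For $L\in\N\cup\{\infty\}$ and $z\in\cX_0$ we set
\begin{equation*}
  b^L_r:=\big((1+r)\wedge L\big)^{1/2}a_r,\qquad b_r:=b^\infty_r=(1+r)^{-1-H},\qquad[z]_L:=\sum_{r\geq0}b^L_r\|z\|_{-r}.
\end{equation*}
Thus $[z]_1=\|z\|_{\cX_0}\leq[z]_L$. The weights $b_r$ are summable because $H>0$.

Let $\Ent(P|Q)$ denote relative entropy. By \cite[Lemmas~2.4 and~2.6]{Tsybakov2009},
\begin{equation}\label{eq:entropy}
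  \int\big(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ}\big)^2\leq\Ent(P|Q)\qquad\text{and}\qquad\int\mathrm dP\wedge\mathrm dQ\geq\tfrac12e^{-\Ent(P|Q)}.
\end{equation}
The first inequality and the Cauchy--Schwarz inequality give, for every constant $c$,
\begin{equation}\label{eq:hellinger}
  |P(G)-Q(G)|\leq\Ent(P|Q)^{1/2}\big(\|G-c\|_{L^2(P)}+\|G-c\|_{L^2(Q)}\big).
\end{equation}

\begin{lemma}[Exact steering]\label{lem:steer}
  Let $x,y\in\cX_0$, $z:=y-x$ and $X:=X^{0,x}$. There is a process $Y$ with past $y$ such that $Y_t=X_t$ for all $t\geq1$, $\E[\|Y-X\|_1^2]\lesssim[z]_1^2$, and
  \begin{equation*}
    \Ent\big(\cL(Y|_{[0,L)})\,\big|\,\cL(X^{0,y}|_{[0,L)})\big)\lesssim[z]_L^2\quad\text{for all }L\in\N\cup\{\infty\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  \textit{Step~1: Construction.} Let $\chi(t):=1\wedge(1-t)^+$ for $t\in\R$. Let $V$ be the process with past $z$ that solves $V=g^z+K*\mathrm dM$, where $M$ is constant after time~$1$ and, for $s<1$,
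  \begin{equation*}
    \mathrm dM_s=\frac{\mu(s,X_s+\chi(s)V_s)-\mu(s,X_s)}{\chi(s)}\dd s+\frac{\sigma(s,X_s+\chi(s)V_s)-\sigma(s,X_s)}{\chi(s)}\dd B_s.
  \end{equation*}
  These coefficients are $\Lambda$-Lipschitz in $V_s$ and vanish at $V_s=0$. Hence $V$ exists, and $\E[\|V\|_1^p]\lesssim[z]_1^p$ by Lemma~\ref{lem:local} and \eqref{eq:gbound}. The process $Y:=X+\chi V$ has past $y$ and the first two properties.

  \textit{Step~2: A Leibniz rule.} Put $k_s(q):=\bar\nu(s-q)-\bar\nu(-q)$. Fix $t>0$ and $q<t$. The function $s\mapsto(\chi(s)-\chi(q))k_s(q)$ tends to zero as $s\downarrow q^+:=q\vee0$, since $\chi$ is Lipschitz and $r\bar\nu(r)\to0$ as $r\downarrow0$. Therefore
  \begin{equation*}
    (\chi(t)-\chi(q))k_t(q)=\int_{q^+}^t\Big(\chi'(s)k_s(q)-(\chi(s)-\chi(q))\nu(s-q)\Big)\dd s.
  \end{equation*}
  We multiply by $V_q$ and integrate over $q<t$. Fubini's theorem applies by \eqref{eq:nu}. Since $\cD_{0,s}(V)=M_s$, we obtain
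  \begin{equation*}
    \chi(t)M_t-\cD_{0,t}(\chi V)=\int_0^t\big(\chi'(s)M_s-u_s\big)\dd s,\qquad u_s:=\int_{-\infty}^s(\chi(s)-\chi(q))\nu(s-q)V_q\dd q.
  \end{equation*}
  After an integration by parts, this reads $\cD_{0,t}(\chi V)=\int_0^t\chi\dd M+\int_0^tu_s\dd s$. By Lemma~\ref{lem:restart}, $Y$ solves \eqref{eq:pastSVE} with $j=0$, past $y$ and the additional drift $u$. Equivalently, it solves that equation driven by $B+\int_0^\cdot\vartheta_s\dd s$, where
  \begin{equation*}
    \vartheta_s:=\big(\sigma^\top(\sigma\sigma^\top)^{-1}\big)(s,Y_s)\,u_s,\qquad|\vartheta_s|\leq\Lambda|u_s|.
  \end{equation*}

  \textit{Step~3: The cost.} For $q<s$ we have $|\chi(s)-\chi(q)|\leq1\wedge(s-q)$, and this difference vanishes if $q\geq1$. So \eqref{eq:nu} yields
  \begin{equation*}
    |u_s|\lesssim(1+s)^{-1-\alpha}\|V\|_1+\sum_{r\geq0}(1+s+r)^{-1-\alpha}\|z\|_{-r}.
  \end{equation*}
  The $L^2(0,L)$-norm of $s\mapsto(1+s+r)^{-1-\alpha}$ is at most $b^L_r$. Hence $\E[\int_0^L|\vartheta_s|^2\dd s]\lesssim[z]_L^2$.

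  We may assume that $[z]_L<\infty$. Let $\tau_n:=L\wedge\inf\{t\colon\int_0^t|\vartheta_s|^2\dd s\geq n\}$, and let $Y^n$ be the solution with past $y$ driven by $B+\int_0^{\cdot\wedge\tau_n}\vartheta_s\dd s$. By Girsanov's theorem, $Y^n$ has law $\PP^{0,y}$ under a measure $Q_n$ with $\Ent(\PP|Q_n)=\frac12\E[\int_0^{\tau_n}|\vartheta_s|^2\dd s]$. Thus $\Ent(\cL(Y^n)|\PP^{0,y})\lesssim[z]_L^2$. By pathwise uniqueness, $Y^n=Y$ on $[0,\tau_n)$, and almost surely $\tau_n=L$ for large $n$. The claim follows from the lower semicontinuity of relative entropy.
\end{proof}

Let $1\leq n<n'\leq\infty$. We call a Borel function $G$ of the path \emph{$(n,n')$-admissible} if it depends only on the pieces $k$ with $n<k\leq n'$, and if $G\in L^2(\PP^{j,x})$ with $\Var^{j,x}(G)\leq1$ for all $0\leq j<n$ and $x\in\cX_j$. Indicator functions of events depending on these pieces are admissible. By \eqref{eq:copies}, a Lipschitz function $G$ of finitely many of these pieces becomes admissible after division by $C\sum_k\delta_k(G)$.

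Every $(n,n')$-admissible $G$ satisfies
\begin{equation}\label{eq:strongfeller}
  |G_j(x)-G_j(y)|\lesssim\sum_{r\geq0}b^{n'-j}_r\|x-y\|_{j-r},\qquad0\leq j<n,\quad x,y\in\cX_j.
\end{equation}
To see this, let $\Delta$ be the left-hand side and let $D$ be the sum, which we may assume finite. The processes of Lemma~\ref{lem:steer}, started at time $j$, satisfy $G(Y)=G(X)$. So \eqref{eq:hellinger} with $c=G_j(x)$ gives $\Delta\leq CD(2+\Delta)$. This proves \eqref{eq:strongfeller} if $CD\leq\frac12$. The general case follows by subdividing the segment from $x$ to $y$.

Now let $X,Y$ be as in Lemma~\ref{lem:steer} and $1\leq\ell<n$. These processes agree after time~$1$, and $b_{\ell-1}a_r\lesssim b_{\ell+r}$. Hence \eqref{eq:strongfeller} also gives
\begin{equation}\label{eq:steered}
  \|G_\ell(X)-G_\ell(Y)\|_{L^2}\lesssim b_{\ell-1}[z]_1+\sum_{r\geq0}b_{\ell+r}\|z\|_{-r}\lesssim\sum_{r\geq0}b_{\ell+r}\|z\|_{-r}.
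\end{equation}

\begin{lemma}[Loss of memory without a rate]\label{lem:forget}
  There are numbers $\eta_r(n)\geq0$, depending only on $r$, $n$ and the parameters hidden in $\lesssim$, such that $\sum_{r\geq0}\eta_r(n)\to0$ as $n\to\infty$ and
  \begin{equation*}
    \delta_{-r}(G_0)\leq\eta_r(n),\quad r\geq0,
  \end{equation*}
  for every $(n,n')$-admissible $G$ with $n'<\infty$.
\end{lemma}

\begin{proof}
  \textit{Step~1:} We show that for every $\epsilon>0$ there is $n_0(\epsilon)\geq1$ such that
  \begin{equation}\label{eq:smallvar}
    v_j:=\Var^{0,x}(G_j)\leq\epsilon^2\qquad\text{for all }x\in\cX_0\text{ and }0\leq j\leq n-n_0(\epsilon).
  \end{equation}
  Under $\PP^{0,x}$, the sequence $(G_j)$ is a martingale. So $v_j$ is nondecreasing and at most $1$. Fix $A\geq1$ and $\ell\geq1$ with $j+\ell<n$. For $\xi,\xi'\in\cX_j$ define
  \begin{equation*}
    w(\xi):=\Var^{j,\xi}(G_{j+\ell}),\qquad D_i:=\sum_{r\geq0}b_{i+r}\|\xi-\xi'\|_{j-r},\qquad\Delta:=|G_j(\xi)-G_j(\xi')|.
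  \end{equation*}

  Suppose first that $D_0\leq A$. Let $X,Y$ be given by Lemma~\ref{lem:steer} for the pasts $\xi,\xi'$ at time $j$. By the second inequality in \eqref{eq:entropy}, an extension of the probability space carries a process $X'$ with law $\PP^{j,\xi'}$ such that $\PP(X'=Y)\geq c_A:=\frac12e^{-CA^2}$. On the event $\{X'=Y\}$,
  \begin{equation*}
    \Delta\leq|G_j(\xi)-G_{j+\ell}(X)|+|G_{j+\ell}(X)-G_{j+\ell}(Y)|+|G_{j+\ell}(X')-G_j(\xi')|.
  \end{equation*}
  Squaring, integrating over this event and using \eqref{eq:steered}, we find $c_A\Delta^2\lesssim w(\xi)+w(\xi')+D_\ell^2$. If instead $D_0>A$, then $\Delta^2\lesssim D_0^2\leq A^{-2}D_0^4$ by \eqref{eq:strongfeller}.

  Now let $\xi,\xi'$ be the restrictions to $(-\infty,j]$ of two independent processes with law $\PP^{0,x}$. Then $\E[\Delta^2]=2v_j$ and $\E[w(\xi)]=v_{j+\ell}-v_j$. By \eqref{eq:copies}, $\E[D_0^4]\lesssim1$ and $\E[D_\ell^2]\lesssim\ell^{-2H}$. Therefore
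  \begin{equation*}
    v_j\lesssim A^{-2}+c_A^{-1}\big(\ell^{-2H}+v_{j+\ell}-v_j\big).
  \end{equation*}
  Choosing first $A$ and then $\ell$ large, we obtain $v_j\leq\epsilon^2/2+C_\epsilon(v_{j+\ell}-v_j)$. If $j+i\ell<n$, we add these inequalities for $j,j+\ell,\dots,j+(i-1)\ell$ and use monotonicity. This gives $v_j\leq\epsilon^2/2+C_\epsilon/i$, which proves \eqref{eq:smallvar}.

  \textit{Step~2:} Let $1\leq j\leq n-n_0(\epsilon)$. Let $x,y\in\cX_0$ differ only in the piece $-r$, and put $s:=\|x-y\|_{-r}$. Take $X,Y$ from Lemma~\ref{lem:steer}. By \eqref{eq:steered},
  \begin{equation*}
    |G_0(x)-\E[G_j(Y)]|\leq\|G_j(X)-G_j(Y)\|_{L^2}\lesssim b_{j+r}s.
  \end{equation*}
  Together with \eqref{eq:smallvar} and \eqref{eq:strongfeller}, this shows $\|G_j(Y)-G_0(y)\|_{L^2}\lesssim\epsilon+s$. We apply \eqref{eq:hellinger} with $c=G_0(y)$ to the laws of $Y$ and $X^{0,y}$, and get
  \begin{equation*}
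    |\E[G_j(Y)]-G_0(y)|\lesssim b_rs(\epsilon+s).
  \end{equation*}
  Hence $|G_0(x)-G_0(y)|\lesssim(b_{j+r}+\epsilon b_r)s+s^2$, uniformly in $x$. Subdividing the segment from $x$ to $y$ removes the quadratic term. So $\delta_{-r}(G_0)\lesssim b_{j+r}+\epsilon b_r$.

  Let $\eta_r(n)$ be the supremum of $\delta_{-r}(G_0)$ over all coefficients in our class and all $G$ as in the statement. It is finite by \eqref{eq:strongfeller}. We have shown that $\sum_r\eta_r(n)\lesssim j^{-H}+\epsilon$ for $n\geq j+n_0(\epsilon)$, where $j$ and $\epsilon$ are arbitrary.
\end{proof}

\begin{lemma}[One block]\label{lem:block}
  There is a constant $C_1\lesssim1$ with the following property. For $L=2n$, $n\in\N$, and $r\geq0$, define
  \begin{equation*}
    q_{k,r}:=\begin{cases}C_1b^L_r,&1\leq k\leq n,\\ C_1\big(b^L_r\wedge\eta_r(n)\big),&n<k\leq L.\end{cases}
  \end{equation*}
  Then every Lipschitz function $F$ on $\cX_L$ satisfies
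  \begin{equation*}
    \delta_{-r}(F_0)\leq\delta_{-r}(F)+\sum_{k=1}^Lq_{k,r}\,\delta_k(F).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $x,y$ differ only in the piece $-r$, and put $s:=\|x-y\|_{-r}$. Replacing the past $y$ by $x$ in the argument of $F$ changes $\E^{0,y}[F]$ by at most $\delta_{-r}(F)s$. So we may assume that $F$ depends only on the pieces $1,\dots,L$. Put
  \begin{equation*}
    \delta':=\sum_{k=1}^n\delta_k(F),\qquad\delta'':=\sum_{k=n+1}^L\delta_k(F).
  \end{equation*}
  Let $X,Y$ be as in Lemma~\ref{lem:steer} and $\bar X_t:=\E[X_t]$. By \eqref{eq:copies} and Jensen's inequality, $\E[\|X-\bar X\|_k^2]\lesssim1$. Let $G$ be obtained from $F$ by freezing the pieces $1,\dots,n$ at those of $\bar X$, and let $\tilde F:=F-G$.

  If $\delta''=0$, then $G$ is constant. Otherwise $G/(C\delta'')$ is $(n,L)$-admissible. In both cases, \eqref{eq:strongfeller} and Lemma~\ref{lem:forget} give
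  \begin{equation*}
    |G_0(x)-G_0(y)|\lesssim\big(b^L_r\wedge\eta_r(n)\big)\delta''s.
  \end{equation*}

  For the remainder we have $|\tilde F(\omega)|\leq\sum_{k=1}^n\delta_k(F)\|\omega-\bar X\|_k$ and $\delta_1(\tilde F)\leq\delta'$. By Lemma~\ref{lem:steer} and \eqref{eq:feller},
  \begin{equation*}
    \|\tilde F(X)-\tilde F(Y)\|_{L^2}\lesssim a_r\delta's,\qquad\|\tilde F(Y)\|_{L^2}+\|\tilde F(X^{0,y})\|_{L^2}\lesssim\delta'(1+C_Ls).
  \end{equation*}
  Now \eqref{eq:hellinger} with $c=0$, applied to the laws of $Y$ and $X^{0,y}$ on $[0,L]$, yields
  \begin{equation*}
    |\tilde F_0(x)-\tilde F_0(y)|\lesssim b^L_r\delta's(1+C_Ls).
  \end{equation*}
  We add the two bounds. All constants are independent of $x$, and only $C_L$ depends on $L$. Subdividing the segment from $x$ to $y$ removes the term containing $C_Ls^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
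  Let $L$ be an even number, to be fixed below. We may assume that $j=0$. We may also assume that $n$ is a multiple of $L$, by regarding $F$ as a function of a longer path. Fix $i\leq0$. Define $e_k:=\mathbf 1_{\{k=i\}}$ for $k\leq0$ and, recursively,
  \begin{equation*}
    e_{lL+k}:=\sum_{r\geq0}q_{k,r}\,e_{lL-r},\qquad l\geq0,\quad1\leq k\leq L.
  \end{equation*}
  By the Markov property, $F_{lL}=(F_{(l+1)L})_{lL}$. Lemma~\ref{lem:block}, applied at time $lL$, therefore shows that $\sum_{k\leq lL}e_k\delta_k(F_{lL})$ is nondecreasing in $l$. Hence
  \begin{equation*}
    \delta_i(F_0)\leq\sum_{k=i}^ne_k\,\delta_k(F),
  \end{equation*}
  and it remains to prove $e_k\lesssim a_{k-i}$.

  Let $\tau:=L^{-H/2}$. For $l\in\Z$, we measure the size of $e$ on the $l$-th block by
  \begin{equation*}
    E_l:=\max\Big\{\max_{1\leq k\leq L/2}e_{(l-1)L+k},\ \tau^{-1}\max_{L/2<k\leq L}e_{(l-1)L+k}\Big\}.
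  \end{equation*}
  If $r<L/2$, then $e_{lL-r}\leq\tau E_l$. If $r\geq L/2$ and $\lfloor r/L\rfloor=s$, then $e_{lL-r}\leq E_{l-s}$ and $r\geq L(1+s)/2$. For a given $s$ there are at most $L$ such $r$, so the sum of $b^L_r$ over them is at most
  \begin{equation*}
    L\cdot L^{1/2}\big(L(1+s)/2\big)^{-1-\alpha}\leq4L^{-H}a_s.
  \end{equation*}
  Inserting these bounds into the recursion, we obtain, for $l\geq0$,
  \begin{equation*}
    E_{l+1}\leq C_1\Big(\tau\sum_{r\geq0}b_r+\sum_{r\geq0}\eta_r(L/2)\Big)E_l+4C_1\tau^{-1}L^{-H}\sum_{s\geq0}a_sE_{l-s}\leq\epsilon_L\sum_{s\geq0}a_sE_{l-s},
  \end{equation*}
  where $\epsilon_L\to0$ as $L\to\infty$ by Lemma~\ref{lem:forget}. By \eqref{eq:sums}, we can fix $L$ such that $\epsilon_L\sum_{s=0}^ka_sa_{k-s}\leq a_{k+1}$ for all $k\geq0$.

  Let $l_0\leq0$ be the index of the block containing $i$. Then $E_{l_0}\leq\tau^{-1}$, and $E_l=0$ for all other $l\leq0$. Induction gives $E_l\leq\tau^{-1}a_{l-l_0}$ for all $l\geq l_0$. If $k\geq i$ lies in the $l$-th block, then $1+k-i\leq L(1+l-l_0)$. Thus $e_k\leq E_l\leq\tau^{-1}L^{1+\alpha}a_{k-i}$, as required.
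\end{proof}

We now convert Proposition~\ref{prop:core} into a stability estimate for systems of perturbed equations. Its constant depends neither on time nor on the number of equations.

\begin{proposition}\label{prop:stability}
  Let $(B^1,\dots,B^N)$ be an $Nm$-dimensional Brownian motion, and let $\xi^i,\zeta^i$ be integrable, $\cF_0$-measurable random elements of $\cX_0$. Let $Y^i$ solve \eqref{eq:pastSVE} with $j=0$, past $\zeta^i$ and noise $B^i$. Let $X^i$ have past $\xi^i$ and satisfy $X^i=g^{\xi^i}+K*\mathrm dM^i$ for an It{\^o} process $\mathrm dM^i_s=A^i_s\dd s+S^i_s\dd B^i_s$. Set
  \begin{equation*}
    \beta^i_s:=|A^i_s-\mu(s,X^i_s)|+|S^i_s-\sigma(s,X^i_s)|,
  \end{equation*}
  and suppose that the numbers
  \begin{equation*}
    e_j:=\max_i\E\big[\|\xi^i-\zeta^i\|_j\big]\quad(j\leq0),\qquad e_j:=\max_i\E\Big[\Big(\int_{I_j}(\beta^i_s)^p\dd s\Big)^{1/p}\Big]\quad(j\geq1)
  \end{equation*}
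  are finite. Then there is a coupling of $X=(X^i)_{i\leq N}$ and $Y=(Y^i)_{i\leq N}$ such that
  \begin{equation*}
    \E\big[\|X^i-Y^i\|_k\big]\lesssim\sum_{j\leq k}a_{k-j}\,e_j\quad\text{for all }i\leq N\text{ and }k\in\Z.
  \end{equation*}
\end{proposition}

\begin{proof}
  \textit{Step~1:} Fix $n\in\N$ and weights $\delta_{i,k}>0$ for $i\leq N$, $|k|\leq n$. Set $\delta_{i,k}:=0$ for other $k$. Let $F$ be a function of $N$ paths with
  \begin{equation}\label{eq:weighted}
    |F(x)-F(y)|\leq\sum_{i,k}\delta_{i,k}\|x^i-y^i\|_k,
  \end{equation}
  and let $F_j(x)$ be its integral with respect to $\bigotimes_i\PP^{j,x^i}$. We apply Proposition~\ref{prop:core} to the $i$-th path with the other paths fixed, and then integrate these out. This shows that the Lipschitz constant of $F_j$ in the $l$-th piece of $x^i$ is at most $C\sum_{k\geq l}a_{k-l}\delta_{i,k}$, for $l\leq j$.

  For $1\leq j\leq n$, let $\hat X^i$ agree with $X^i$ up to time $j-1$ and solve \eqref{eq:pastSVE} with noise $B^i$ afterwards. By \eqref{eq:restart} and the second claim of Lemma~\ref{lem:local}, $\E[\|X^i-\hat X^i\|_j]\lesssim e_j$. By induction, this also shows that all pieces of $X^i$ are integrable. Given $\cF_{j-1}$, the processes $\hat X^i$ are independent, so $\E[F_j(\hat X)]=\E[F_{j-1}(X)]$. Consequently,
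  \begin{equation*}
    |\E[F_j(X)]-\E[F_{j-1}(X)]|\lesssim e_j\sum_i\sum_{k\geq j}a_{k-j}\delta_{i,k}.
  \end{equation*}
  The difference $|\E[F_0(\xi)]-\E[F_0(\zeta)]|$ is bounded by the sum of the same expressions over $j\leq0$. Since $F_n=F$ and $\E[F_0(\zeta)]=\E[F(Y)]$, summation gives
  \begin{equation}\label{eq:dual}
    |\E[F(X)]-\E[F(Y)]|\leq\sum_{i,k}\delta_{i,k}\,\bar e_k,\qquad\bar e_k:=C\sum_{j\leq k}a_{k-j}e_j,
  \end{equation}
  with $C\lesssim1$.

  \textit{Step~2:} The couplings of $X$ and $Y$ form a convex, weakly compact set of measures on a countable product of separable Banach spaces. On this set, each cost $c_{i,k}:=\E[\|X^i-Y^i\|_k]$ is affine and, by uniform integrability, continuous. So the vectors $(c_{i,k})_{i\leq N,|k|\leq n}$ form a compact convex set.

  Suppose that this set contains no vector with $c_{i,k}\leq\bar e_k$ for all its indices. Then strict separation yields weights $\delta_{i,k}\geq0$ such that the minimum of $\sum\delta_{i,k}c_{i,k}$ over all couplings exceeds $\sum\delta_{i,k}\bar e_k$. After a small perturbation, these weights are positive. By the Kantorovich--Rubinstein theorem, the minimum equals the supremum of $\E[F(X)]-\E[F(Y)]$ over all $F$ satisfying \eqref{eq:weighted}. This contradicts \eqref{eq:dual}.

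  Thus, for every $n$, the couplings with $c_{i,k}\leq\bar e_k$ for all $i\leq N$ and $|k|\leq n$ form a nonempty compact set. Any element of the intersection of these decreasing sets has the required property.
\end{proof}

The conclusion involves only the laws of $X$ and $Y$. When these processes are given on different spaces, we apply the proposition after adjoining an independent copy of the past of $Y$ to the $\sigma$-algebra $\cF_0$ of $X$.

\section{Ergodicity: Proof of Theorems~\ref{thm:ergodic}, \ref{thm:clt} and~\ref{thm:mf}}\label{sec:ergodicity}

\begin{proof}[Proof of Theorem~\ref{thm:ergodic}]
  \textit{Step~1: Comparison of two solutions.} Let $X,Y$ be solutions whose pasts satisfy $\E[\|X\|_k]+\E[\|Y\|_k]\leq A$ for all $k\leq0$. Proposition~\ref{prop:stability} with $N=1$ and $\beta=0$, together with \eqref{eq:sums}, gives a coupling with
  \begin{equation}\label{eq:twosolutions}
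    \E\big[\|X-Y\|_k\big]\lesssim A(1+k^+)^{-\alpha},\quad k\in\Z.
  \end{equation}
  Let $\cX^c$ be the closed subspace of continuous paths in $\cX_0$. If the pasts are continuous, the $1$-Wasserstein distance on $\cX^c$ therefore satisfies
  \begin{equation}\label{eq:cauchy}
    W_1\big(\cL(\theta_tX),\cL(\theta_tY)\big)\lesssim A\sum_{r\geq0}a_r\big(1+(t-r)^+\big)^{-\alpha},
  \end{equation}
  and the right-hand side tends to zero as $t\to\infty$.

  \textit{Step~2: The stationary solution.} Uniqueness in law follows from \eqref{eq:cauchy}. For existence, note that the kernels $x\mapsto\cL(\theta_tX^{0,x})$, $t\geq0$, form a weakly continuous Markov semigroup on $\cX^c$, by \eqref{eq:restart} and \eqref{eq:feller}.

  Let $X$ be the solution with zero past. For every $s\geq0$, the process $Y=X_{s+\cdot}$ is a solution with past $\theta_sX$. By \eqref{eq:moments}, Step~1 applies to this pair with $A$ independent of $s$. So $\cL(\theta_tX)$ is Cauchy as $t\to\infty$, and its limit is invariant for the semigroup. Let $X^*$ be the solution whose past has this law. Then $\cL(\theta_tX^*)$ does not depend on $t\geq0$, which means that $X^*$ is stationary. By \eqref{eq:moments} and Fatou's lemma,
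  \begin{equation}\label{eq:statmoments}
    \E\big[\|X^*\|_0^p\big]\lesssim1+|\mu(0)|^p.
  \end{equation}

  Now let $X$ solve \eqref{eq:SVE}, with the constant past $X_0$. Claim (i) is \eqref{eq:twosolutions} with $Y=X^*$ and $A=C(1+\E[|X_0|])$.

  \textit{Step~3: Total variation.} We may assume that $t\geq4$. Let $n:=\lceil t\rceil-1$, $j:=n-1$ and $n':=n+1+\lceil\ell\rceil$. Then $L:=n'-j\leq4\ell$. The indicator function $G$ of an event depending on the path on $[t,t+\ell)$ is $(n,n')$-admissible. By the Markov property, \eqref{eq:strongfeller} and \eqref{eq:twosolutions},
  \begin{equation*}
    |\E[G(X)]-\E[G(X^*)]|=|\E[G_j(X)]-\E[G_j(X^*)]|\lesssim A\sum_{r\geq0}b^L_r\big(1+(j-r)^+\big)^{-\alpha}.
  \end{equation*}
  The terms with $r\leq j/2$ contribute $O(j^{-\alpha})$ to the sum. The other terms contribute at most $\sum_{r>j/2}b^L_r\lesssim(L\wedge j)^{1/2}j^{-\alpha}$. This proves (ii).
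\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
  The coefficients do not depend on time, so $\PP^{j,x}$ and $F_j$ are defined for all $j\in\Z$ by translation. Let $\mathcal G_j:=\sigma(X^*_s,\,s\leq j)$, and let $F$ be a Lipschitz function of finitely many pieces. By stationarity, $\E[F(X^*)|\mathcal G_j]=F_j(X^*)$.

  Given $\mathcal G_{j-1}$, the variable $F_j(X^*)$ is a function of the $j$-th piece only. So \eqref{eq:copies} and Proposition~\ref{prop:core} yield
  \begin{equation}\label{eq:projection}
    \|F_j(X^*)-F_{j-1}(X^*)\|_{L^2}\lesssim\delta_j(F_j)\lesssim\sum_{k\geq j}a_{k-j}\delta_k(F).
  \end{equation}
  By \eqref{eq:statmoments}, the standard deviation of $F_j(X^*)$ is at most $C\sum_{i\leq j}\delta_i(F_j)$, which tends to zero as $j\to-\infty$ by Proposition~\ref{prop:core}. Hence $F(X^*)-\E[F(X^*)]$ is the orthogonal sum of the differences in \eqref{eq:projection}. With $k=\lceil t\rceil$, we obtain
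  \begin{equation*}
    |\Cov(\varphi(X^*_0),\psi(X^*_t))|\lesssim\sum_{j\leq0}a_{-j}a_{k-j}\lesssim a_k,
  \end{equation*}
  which is the first claim. The same argument applies to any two Lipschitz functions of finitely many pieces. So the unit shift of $X^*$ is mixing, and in particular ergodic.

  Hannan's central limit theorem \cite{Hannan1973,DMV2007} states the following. Let $(\Xi_k)$ be an ergodic, stationary, square integrable sequence adapted to a stationary filtration $(\mathcal G_k)$. Suppose that $\E[\Xi_0|\mathcal G_{-\infty}]=0$ and $\sum_{j\leq0}\|\E[\Xi_0|\mathcal G_j]-\E[\Xi_0|\mathcal G_{j-1}]\|_{L^2}<\infty$. Then $n^{-1/2}\sum_{k=1}^n\Xi_k$ is asymptotically normal with variance $\sum_{k\in\Z}\E[\Xi_0\Xi_k]$.

  By \eqref{eq:projection}, this applies to $\Xi_k=\int_{I_k}(\varphi(X^*_t)-\pi(\varphi))\dd t$. It gives the second claim for $X^*$, since the integral over $[\lfloor T\rfloor,T]$ is bounded in $L^2$. The claim transfers to $X$, because the coupling of Theorem~\ref{thm:ergodic}~(i) satisfies $\E[\int_0^T|X_t-X^*_t|\dd t]=O(T^{1/2-H})$.
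\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
  \textit{Step~1: The equilibrium.} For $\rho\in\mathcal P_1(\R^d)$, let $X^\rho$ be the stationary solution for the coefficients $\mu(\cdot,\rho),\sigma(\cdot,\rho)$, and let $\pi_\rho$ be its marginal. We apply Proposition~\ref{prop:stability} with these coefficients, $N=1$, $Y=X^\rho$ and $X=X^{\tilde\rho}$. The numbers $e_j$ are bounded for $j\leq0$, and $e_j\leq\kappa W_1(\rho,\tilde\rho)$ for $j\geq1$. Letting $k\to\infty$, we get
  \begin{equation*}
    W_1(\pi_\rho,\pi_{\tilde\rho})\lesssim\kappa W_1(\rho,\tilde\rho).
  \end{equation*}
  For small $\kappa_0$, the map $\rho\mapsto\pi_\rho$ is thus a contraction of $\mathcal P_1(\R^d)$. Let $\pi$ be its fixed point. Then $X^*:=X^\pi$ is the unique stationary solution of \eqref{eq:intro}.

  \textit{Step~2: Convergence.} Let $\Delta_k:=\sup_{t\in I_k}W_1(\rho_t,\pi)<\infty$ and $A:=\E[|X_0|]+\E[\|X^*\|_0]$. We apply Proposition~\ref{prop:stability} with the coefficients frozen at $\pi$ to the solution $X$ of \eqref{eq:intro} and to $Y=X^*$. This gives a coupling with
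  \begin{equation}\label{eq:mfrenewal}
    \Delta_k\leq\E\big[\|X-X^*\|_k\big]\lesssim Ak^{-\alpha}+\kappa\sum_{j=1}^ka_{k-j}\Delta_j,\quad k\geq1.
  \end{equation}
  By \eqref{eq:sums}, the number $D_n:=\max_{1\leq k\leq n}k^\alpha\Delta_k$ satisfies $D_n\lesssim A+\kappa D_n$. For small $\kappa_0$, it follows that $\Delta_k\lesssim Ak^{-\alpha}$. Inserting this into \eqref{eq:mfrenewal} completes the proof.
\end{proof}

\section{Propagation of chaos: Proof of Theorem~\ref{thm:chaos}}\label{sec:chaos}

\begin{proof}[Proof of Theorem~\ref{thm:chaos}]
  The flow $t\mapsto\rho_t$ is continuous in $\mathcal P_1(\R^d)$. So the coefficients $(t,x)\mapsto(\mu,\sigma)(x,\rho_t)$ belong to the class of Section~\ref{sec:past}. We apply Proposition~\ref{prop:stability} with these coefficients to $X^i=X^{N,i}$ and $Y^i=\uX^i$, both with the constant past $X^i_0$.

  We have $e_k=0$ for $k\leq0$. For $k\geq1$, exchangeability of the particles gives $e_k=\E[\Phi_k(X^N)]<\infty$, where $X^N=(X^{N,i})_{i\leq N}$ and
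  \begin{equation*}
    \Phi_k(x):=\Big(\int_{I_k}\Big|c_1\Big(x^1_s,\frac1N\sum_{j=1}^N\delta_{x^j_s}\Big)-c_1(x^1_s,\rho_s)\Big|^p\dd s\Big)^{1/p}.
  \end{equation*}
  Since $(a_r)$ is summable, we obtain a coupling with
  \begin{equation}\label{eq:chaos1}
    \E\big[\|X^{N,i}-\uX^i\|_k\big]\leq C_2\max_{1\leq j\leq k}e_j,\qquad i\leq N,\quad k\geq1,
  \end{equation}
  where $C_2\lesssim1$.

  We use the same coupling to bound $e_k$. By Assumption~\ref{ass:mf},
  \begin{equation*}
    |\Phi_k(x)-\Phi_k(y)|\leq2\kappa\|x^1-y^1\|_k+\frac\kappa N\sum_{j=1}^N\|x^j-y^j\|_k.
  \end{equation*}
  By Jensen's inequality, $\E[\Phi_k(\uX^1,\dots,\uX^N)]\leq\varepsilon_N$. Therefore
  \begin{equation*}
    e_k\leq\varepsilon_N+3\kappa C_2\max_{1\leq j\leq k}e_j,\quad k\geq1.
  \end{equation*}
  If $\kappa_0\leq1/(6C_2)$, this implies $e_k\leq2\varepsilon_N$ for all $k$. Now \eqref{eq:chaos} follows from \eqref{eq:chaos1}.
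\end{proof}

\section{Rates of convergence: Proof of Theorem~\ref{thm:exact} and Lemma~\ref{lem:rates}}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  By conditioning on $X_0$, Theorem~\ref{thm:ergodic}~(i) and dominated convergence, it suffices to prove \eqref{eq:exact} for a deterministic initial condition $x_0$. Below, constants may depend on $x_0$, $\varphi$ and the coefficients. They depend on $T$ only where this is indicated.

  Fix $T\in\N$. For $x\in\cX_0$ and $h\in\R^d$, let $\Phi(x,h)$ be the expectation of $\varphi$ at time $T$ for the solution with past $x$ and drift $\mu+h$. For $t>T$, the Markov property gives
  \begin{equation*}
    \E[\varphi(X_t)]=\E[\Phi(\theta_{t-T}X,0)].
  \end{equation*}
  We couple $X$ and $X^*$ as in \eqref{eq:twosolutions} and set
  \begin{equation*}
    n:=\lceil t-T\rceil,\qquad\xi:=\theta_{t-T}X^*,\qquad z:=(x_0-\xi)\mathbf 1_{(-\infty,-n]},\qquad h:=\bar\nu(t)(x_0-\bar x).
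  \end{equation*}

  \textit{Step~1: The recent past is almost stationary.} The paths $\theta_{t-T}X$ and $\xi+z$ both equal $x_0$ on $(-\infty,-n]$. By Proposition~\ref{prop:core}, $\delta_{-r}(\Phi(\cdot,0))\leq Ca_{T+r}$. Splitting the following sum at $r=n/2$, we find
  \begin{equation}\label{eq:exact1}
    \E\big[|\Phi(\theta_{t-T}X,0)-\Phi(\xi+z,0)|\big]\leq C\sum_{r=0}^{n-1}a_{T+r}(n-r)^{-\alpha}\leq C\big(T^{-\alpha}n^{-\alpha}+n^{-2\alpha}\big).
  \end{equation}

  \textit{Step~2: The remote past is almost a constant force.} Since $g^{\xi+z}=g^\xi+K*f^z$, Lemma~\ref{lem:local} gives
  \begin{equation*}
    |\Phi(\xi+z,0)-\Phi(\xi,h)|\leq C_T\sup_{s\in[0,T]}|f^z(s)-h|,\qquad f^z(s)=\int_n^\infty\nu(s+r)(x_0-\xi(-r))\dd r.
  \end{equation*}
  As $\nu$ is nonincreasing, the expectation of $\sup_{s\leq T}|f^z(s)-f^z(0)|$ is at most $C(\bar\nu(n)-\bar\nu(n+T))$. The mean of $f^z(0)$ is $\bar\nu(n)(x_0-\bar x)$. Its variance is at most $C\int_n^\infty\nu(r)^2\dd r\leq Cn^{-1-2\alpha}$, because the covariances of $X^*$ are integrable by Theorem~\ref{thm:clt}. Since $\bar\nu(t)=t^{-\alpha}/\Gamma(1-\alpha)$, we conclude that, for fixed $T$,
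  \begin{equation}\label{eq:exact2}
    \E\big[|\Phi(\xi+z,0)-\Phi(\xi,h)|\big]=o(t^{-\alpha})\quad\text{as }t\to\infty.
  \end{equation}

  \textit{Step~3: Linear response.} Let $J:=\int_0^\cdot((\sigma\sigma^\top)^{-1}\sigma)(X^*_s)\dd B_s$, where $B$ is the Brownian motion in \eqref{eq:stationary}. The integrand is bounded. So the stochastic exponential $\mathcal E^h$ of $\langle h,J\rangle$ satisfies $\|\mathcal E^h_T-1-\langle h,J_T\rangle\|_{L^2}\leq C_T|h|^2$ for $|h|\leq1$. The path $\xi$ has the same law as the past of $X^*$. By Girsanov's theorem,
  \begin{equation}\label{eq:exact3}
    \E[\Phi(\xi,h)]=\E[\varphi(X^*_T)\mathcal E^h_T]=\pi(\varphi)+\langle\mathsf r_T,h\rangle+O(C_T|h|^2),\qquad\mathsf r_T:=\E[\varphi(X^*_T)J_T].
  \end{equation}
  Combining \eqref{eq:exact1}, \eqref{eq:exact2} and \eqref{eq:exact3}, we obtain, for every $T\in\N$,
  \begin{equation*}
    \limsup_{t\to\infty}\Big|\frac{\E[\varphi(X_t)]-\pi(\varphi)}{\bar\nu(t)}-\langle\mathsf r_T,x_0-\bar x\rangle\Big|\leq CT^{-\alpha}.
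  \end{equation*}
  Hence the quotient converges as $t\to\infty$, and $\langle\mathsf r_T,x_0-\bar x\rangle$ converges to the same limit as $T\to\infty$. Since $x_0$ is arbitrary, $\mathsf r_T$ converges. This proves \eqref{eq:exact}.

  \textit{Step~4: The lower bound.} Taking expectations in \eqref{eq:stationary} gives $\bar x=\bar x+\pi(\mu)\int_0^tK$, so $\pi(\mu)=0$. Let $\varphi=\langle v,\mu\rangle$. Then \eqref{eq:exact} reads $\E[\varphi(X_s)]=\bar\nu(s)(\langle\mathsf r(\varphi),x_0-\bar x\rangle+o(1))$. Using $K*\bar\nu\equiv1$ and $K(t)\to0$, we get from \eqref{eq:SVE}
  \begin{equation*}
    \langle v,\bar x-x_0\rangle=\lim_{t\to\infty}\int_0^tK(t-s)\E[\varphi(X_s)]\dd s=\langle\mathsf r(\varphi),x_0-\bar x\rangle.
  \end{equation*}
  This holds for all $x_0$, so $\mathsf r(\varphi)=-v$. For $|v|=1$ the function $\varphi$ is $\Lambda$-Lipschitz. Choosing $v$ parallel to $\E[X_0]-\bar x$ in \eqref{eq:exact} gives \eqref{eq:lower}.
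\end{proof}

\begin{remark}
  For the fractional kernel, the exponent in Theorem~\ref{thm:mf} is also sharp for every choice of coefficients. As in Step~4, we have $\pi(\mu(\cdot,\pi))=0$, and hence
  \begin{equation*}
    |\E[X_t]-\E[X_0]|\leq(\Lambda+\kappa)\int_0^tK(t-s)W_1(\rho_s,\pi)\dd s.
  \end{equation*}
  So $W_1(\rho_t,\pi)=o(t^{-H-1/2})$ is possible only if $\E[X_0]$ is the mean of $\pi$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
  By Theorem~\ref{thm:mf}, the flow $(\rho_t)$ is bounded in $\mathcal P_1(\R^d)$, and so $\sup_t|\mu(0,\rho_t)|<\infty$. By \eqref{eq:moments}, $A:=\sup_t\|\uX^1_t\|_{L^p}$ is finite.

  Let $D_t:=W_1(\frac1N\sum_j\delta_{\uX^j_t},\rho_t)$, so that $\varepsilon_N\leq\kappa\sup_t\|D_t\|_{L^p}$. Since $p>4$, \cite[Theorem~1]{FG2015} bounds $\E[D_t]$ by $CA$ times the rate displayed in the lemma. Moving one sample point by a distance $s$ changes $D_t$ by at most $s/N$. So the martingale obtained by revealing the $\uX^j_t$ one at a time has increments of $L^p$-norm at most $2A/N$. Burkholder's inequality gives $\|D_t-\E[D_t]\|_{L^p}\leq CAN^{-1/2}$, which proves the first claim.

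  For the second claim, let $\Xi_j:=\psi(\uX^1_t,\uX^j_t)-\int\psi(\uX^1_t,y)\rho_t(\mathrm dy)$. Then $\|\Xi_j\|_{L^p}\leq CA$ for all $j\geq1$. Given $\uX^1_t$, the variables $\Xi_2,\dots,\Xi_N$ are independent and centered. By Burkholder's inequality, $\|\frac1N\sum_j\Xi_j\|_{L^p}\leq CAN^{-1/2}$, uniformly in $t$. The claim follows since $\Psi$ is Lipschitz continuous.
\end{proof}

\end{document}
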